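# An Approximation Scheme for Weighted Min-Max Latency Multi-Robot Patrolling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A team of $k$ robots must revisit $n$ weighted sites forever. The cost of a schedule is the largest product of a site's weight and the longest time for which that site is left unvisited. Afshani et al. (SoCG 2022) gave a $(2-2/k+\varepsilon)$-approximation for Euclidean instances in which all weights and all speeds are equal. They left open both an approximation scheme and the weighted case. With weights, the best published ratio is $O(k\log W)$, where $W$ is the ratio of the largest weight to the smallest.

We prove two results for any fixed number of robots of arbitrary speeds, with the sites in $\mathbb R^d$ or in a graph that excludes a fixed minor. First, there is a $(1+\varepsilon)$-optimal periodic schedule whose period, measured in units of the shortest deadline, is bounded independently of $n$ and of the speeds. Second, such a schedule can be computed deterministically in time $2^{(W/\varepsilon)^{O(1)}}$ times a fixed polynomial. This gives an efficient PTAS for bounded $W$ and a quasi-polynomial approximation scheme for polylogarithmic $W$. The result is new even for one robot and two weights in the plane.

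## 1 Introduction

Suppose that $k$ robots, each with its own maximum speed, are to watch a set $P$ of $n$ sites of varying importance. A *patrol schedule* tells each robot how to move for all time. The *latency* of a site is the supremum of the lengths of the time intervals in which no robot visits it. We want to minimize the maximum, over the sites, of weight times latency. We write $W$ for the ratio of the largest weight to the smallest.

**Related Work.** For one robot and equal weights this is the travelling salesman problem (TSP), which has a PTAS in $\mathbb R^d$ [4, 18] and in minor-free graphs [8, 15].

For $k$ identical robots and equal weights, Afshani et al. [2] studied *cyclic solutions*, in which the sites are divided into groups and the robots of each group are spaced evenly along a tour. They proved that these are within a factor $2-2/k$ of optimal and showed how to approximate the best one. They conjectured that cyclic solutions are optimal, which would give a Euclidean PTAS, and they proposed extending their results to weighted sites.

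Much less is known with weights. For one robot, Alamdari et al. [3] obtained ratios $O(\log n)$ and $O(\log W)$. They also showed that the problem is APX-hard in general metrics and that optimal periodic walks can be exponentially long. For $k$ identical robots, Afshani et al. [1] obtained $O(k^2\log W)$, which Chen et al. [7] improved to $O(k\log W)$. On a line there is a 12-approximation for fixed $k$ [1] and a PTAS for two robots [9]. Wang et al. [21] show that periodic schedules come arbitrarily close to the optimum, but their theorem states no bound on the period. We know of no published approximation scheme for weighted sites in the plane, or for robots of different speeds in the plane.

**Related Problems.** Deciding whether one robot can meet given deadlines is PSPACE-complete [12]. For the uniform metric this is pinwheel scheduling [13], which is still PSPACE-complete [11] and has a PTAS [16]. Robots of different speeds have mostly been studied on a continuous fence, where the natural partition strategies are not optimal [14].

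**Our results.** Fix $k$, and let the sites lie in $\mathbb R^d$ for fixed $d$, or in an edge-weighted graph that excludes a fixed minor. The speeds are arbitrary.

In Section 3 we show that some $(1+\varepsilon)$-optimal schedule repeats after $2^{(W/\varepsilon)^{O(1)}}$ times the shortest deadline (Theorem 1). This takes the place of cyclic solutions, which can lose a factor $\Omega(W)$ once sites have weights.

In Section 4 we compute such a schedule in time $2^{(W/\varepsilon)^{O(1)}}N^{O(1)}$, where $N$ is the input size (Theorem 11). For bounded $W$ this lowers the ratio from $O(k\log W)$ to $1+\varepsilon$. The case of equal weights and speeds is the PTAS sought in [2]. Our proof neither uses nor decides their conjecture. It does not give a polynomial running time for unrestricted $W$, and that case remains open.

We borrow several tools. The reduction to small treewidth follows Arora [4], Rao and Smith [20], and Klein [15]. Finding a periodic schedule as a cycle in a state graph goes back to Holte et al. [13]. Rounding the tables of a dynamic program on a shallow tree decomposition is as in Lampis [17]. The new ingredients are the staggered gluing of Lemma 9, which makes the number of states independent of $n$, and the separation of speeds in Lemma 5.

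## 2 Notation, Problem Statement, and Challenges

### 2.1 Notation and Problem Statement

We write $|ss'|$ for the distance between sites $s$ and $s'$. Site $s$ has weight $w_s>0$, and $W=w_{\max}/w_{\min}$. Robot $r$ has speed $v_r>0$. It needs time at least $|ss'|/v_r$ to go from $s$ to $s'$, and it may wait. If $L_s$ is the latency of $s$, the *weighted latency* of the schedule is $\max_s w_sL_s$. Let $L^*$ be its infimum over all schedules. A schedule has *period* $T$ if every robot is in the same place at times $t$ and $t+T$, for all $t$.

We call $P$ *geometric* if it is a subset of $\mathbb R^d$, or a set of vertices of a connected edge-weighted graph that excludes a fixed minor, with shortest-path distances. Arithmetic on distances has unit cost.

We assume $n>k$, since otherwise the robots can stand on the sites. We also assume that $1/\varepsilon$ is an integer and is at least 10. The symbol $\mathrm{poly}$ stands for a quantity bounded by $(W/\varepsilon)^{O(1)}$. Hidden constants depend only on $k$ and on $d$ or the excluded minor.

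A *route* is a finite sequence of sites. We use $\|\cdot\|$ for the total length of a route, walk or graph. For $Q\subseteq P$, let $\mathrm{mst}(Q)$ be the length of a minimum spanning tree of $Q$. Let $\mathrm{msf}_q(Q)$ be the minimum length of a spanning forest of $Q$ with at most $q$ trees.

### 2.2 Challenges

With weights, cyclic solutions can be far from optimal. Place about $W^2$ sites on a regular grid in the unit square. Give one of them weight $W$ and the others weight 1. Every tour has length $\Omega(W)$, so a single robot that repeats a tour through each site once has weighted latency $\Omega(W^2)$. It achieves $O(W)$ by returning to the heavy site after each unit of the tour.

One might instead cut a long stretch out of an optimal schedule and repeat it. At the seam, however, latencies can double. The objective is a maximum, so rare seams are as harmful as frequent ones. To avoid a seam we would have to wait until the times since the last visit nearly recur at all $n$ sites, which may take exponentially long.

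Our remedy is to put the seam at different times in different places. We cut the space into a bounded number of short pieces and record only how the robots pass between them. Two stretches with the same record can be exchanged inside one piece without affecting the others. One extra sweep of that piece repairs the seam, and it is cheap because the piece is short. Hence only the record has to repeat.

Two further difficulties arise. A piece that is short for one robot may be very long for a slower one. Robots may also commute between distant groups of sites, on trips far longer than any deadline. These are handled in Lemmas 5 and 8.

## 3 Turning an Optimal Solution into a Periodic Solution

This section establishes our structural result.

**Theorem 1.** *If $P$ is geometric, there is a schedule with weighted latency at most $(1+\varepsilon)L^*$ and period at most $2^{\mathrm{poly}}L^*/w_{\max}$.*

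We prove a factor $1+O(\varepsilon)$ and rescale $\varepsilon$ at the end. Fix a target value $L$, and call it *feasible* if some schedule has weighted latency at most $L$.

### 3.1 Skeletons and plans

Geometry enters only through the next lemma, which is proved in Appendix A.

**Lemma 2.** *Let $P$ be geometric, $Q\subseteq P$ and $0<\delta<1$. In time $2^{(2/\delta)^{O(1)}}N^{O(1)}$ we can compute a connected simple graph $G$ with nonnegative edge lengths and a map $\pi:Q\to V(G)$ with the following properties.*

- *(a) $G$ has treewidth $(2/\delta)^{O(1)}$, and $\|G\|\le(2/\delta)^{O(1)}\mathrm{mst}(Q)$.*
- *(b) For all $s,s'\in Q$, some walk from $\pi(s)$ to $\pi(s')$ has length at most $(1+\delta)|ss'|$.*
- *(c) Given a walk $\omega$ from $\pi(s)$ to $\pi(s')$, we can compute a route from $s$ to $s'$ of length at most $\|\omega\|+\delta\,\mathrm{mst}(Q)$. It contains every site of $Q$ whose image lies on $\omega$.*

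We call $(G,\pi)$ a *$\delta$-skeleton* of $Q$.

Next we discretize time. Site $s$ has *deadline* $D_s=L/w_s$. Choose the time unit so that the shortest deadline is $1/\varepsilon$. Put $a_s=\lfloor D_s\rfloor+1$ and $\Delta=\max_s a_s\le W/\varepsilon+1$. *Slot* $t$ is the interval $[t,t+1]$.

A *plan* gives each robot a route, possibly empty, in each slot. It is *covering* if every site $s$ occurs in some route in every $a_s$ consecutive slots. It has *stretch* $\lambda$ if, for every robot $r$ and all $t\le t'$, the concatenation of the routes of $r$ in slots $t,\dots,t'$ has length at most $\lambda v_r(t'-t+1)$.

Deleting entries does not increase the stretch. Inserting closed detours of total length at most $\eta v_r$ into each route of each robot $r$ increases it by at most $\eta$.

**Lemma 3.**

- *(a) If $L$ is feasible, there is a covering plan of stretch 1.*
- *(b) In a plan of stretch $\lambda$, each entry can be given a time within its slot so that robot $r$ can keep these times at speed $\lambda v_r$.*
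- *(c) A covering plan of stretch $\lambda$ and period $p$ yields a schedule of period $\lambda p$ and weighted latency at most $\lambda(1+2\varepsilon)L$.*

*Proof.* For (a), list the sites that each robot visits in each slot. The plan is covering because $a_s>D_s$.

For (b), let $t(e)$ be the slot of an entry $e$ of robot $r$. For an earlier or equal entry $e'$, let $\mathrm{len}(e',e)$ be the length of the concatenated route from $e'$ to $e$. Give $e$ the time
$$\sup_{e'\le e}\Big(t(e')+\frac{\mathrm{len}(e',e)}{\lambda v_r}\Big).$$
This is at least $t(e)$, and by the stretch bound it is at most $t(e)+1$. Consecutive entries $s,s'$ get times at least $|ss'|/(\lambda v_r)$ apart.

For (c), extend the plan periodically to all integer slots and apply the same formula. The resulting times are periodic, and $s$ has latency at most $a_s+1\le(1+2\varepsilon)D_s$. Now slow all robots down by the factor $\lambda$. ∎

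If $L$ is feasible, the first $\Delta$ slots of the plan in (a) cover $P$ by $k$ routes. Hence
$$\mathrm{msf}_k(P)\le k\Delta v_{\max}.\tag{1}$$
We assume (1) from now on.

### 3.2 Separating fast robots from slow robots

We split the robots into *classes* $1,2,\dots$ in order of decreasing speed. At the same time we define sets $P=P_1\supseteq P_2\supseteq\cdots$, where $P_c$ will be the set of sites that class $c$ may visit. Let $U_c$ and $u_c$ denote the highest and lowest speed in class $c$.

Suppose that $P_c\neq\emptyset$ is known. Start class $c$ with the fastest unassigned robot. Put $\rho_c=\varepsilon u_c/k$, and let $N_c$ be a maximal subset of $P_c$ with pairwise distances greater than $\rho_c$. As long as the fastest unassigned robot has speed greater than $\varepsilon u_c/(12k\Delta|N_c|)$, add it to the class and recompute $u_c$, $\rho_c$ and $N_c$. If robots remain at the end, then
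$$U_{c+1}\le\frac{\varepsilon u_c}{12k\Delta|N_c|}.\tag{2}$$

The sites of $N_c$ are called *anchors*. Assigning each site of $P_c$ to a nearest anchor partitions $P_c$ into *cells* of diameter at most $2\rho_c$. The *clusters* of $P_c$ are the components of the graph that joins two of its sites when their distance is at most $2U_c$. Each cell lies in one cluster, so there are at most $|N_c|$ clusters. Let $M_c$ be the sum of $\mathrm{mst}(C)$ over the clusters $C$ of $P_c$.

If no robot remains, put $P_{c+1}=\emptyset$. Otherwise, for each cell $Q$, let $Q_a=\{s\in Q:a_s\le a\}$. Let $a(Q)$ be the largest $a\in\{0,\dots,\Delta\}$ with $\mathrm{msf}_k(Q_a)\le k\Delta U_{c+1}$, and put
$$P_{c+1}=\bigcup_Q Q_{a(Q)}.$$
The construction stops when $P_{c+1}$ is empty, and any remaining robots are left unused. Note that every cluster of $P_{c+1}$ lies in a cluster of $P_c$.

**Lemma 4.** *For every class $c$, the quantities $U_c/u_c$, $|N_c|$ and $M_c/u_c$ are $\mathrm{poly}$. Moreover, $2M_{c+1}\le\varepsilon u_c$.*

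*Proof.* Suppose that $\mathrm{msf}_q(P_c)\le\Lambda$. We claim that
$$|N_c|\le q+2\Lambda/\rho_c\qquad\text{and}\qquad M_c\le2\Lambda+2qU_c.\tag{3}$$
For the first bound, a tree of the forest that contains $j\ge2$ anchors has length at least $j\rho_c/2$. For the second, delete the forest edges longer than $2U_c$. At most $q+\Lambda/(2U_c)$ trees remain, each inside a cluster. Within each cluster they can be joined by edges of length at most $2U_c$.

By (1), for $P_1$ we may take $q=k$ and $\Lambda=k\Delta U_1$. By construction, for $P_{c+1}$ we may take $q=k|N_c|$ and $\Lambda=k\Delta|N_c|U_{c+1}$. Thus $M_{c+1}\le4k\Delta|N_c|U_{c+1}$, and (2) gives the last claim.

The other claims follow by induction over the robots. If $q$, $\Lambda/U_c$ and the current value of $U_c/u_c$ are $\mathrm{poly}$, then so are $|N_c|$ and $M_c/u_c$, by (3). Adding a robot multiplies $U_c/u_c$ by at most $12k\Delta|N_c|/\varepsilon$. There are only $k$ robots. ∎

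**Lemma 5.** *If $L$ is feasible, there is a covering plan of stretch $1+10\varepsilon$ in which unused robots have only empty routes, and every nonempty route of a robot of class $c$*

- *(i) lies in one cluster of $P_c$ and begins and ends with an anchor of $N_c$, and*
- *(ii) contains every cluster of $P_{c+1}$ that it meets.*

*Proof.* Start with the plan of Lemma 3(a) and treat the classes in order. Before class $c$ is treated, the plan is covering and the earlier classes satisfy the lemma. All other robots have stretch 1 and visit only $P_c$. Call a robot *slow* if it is in none of the classes $1,\dots,c$.

Modify each nonempty route of class $c$, say in slot $t$, in three steps.

1. For each slow robot, let $\gamma$ be the concatenation of its routes in the slots at distance at most $\Delta$ from $t$. If $\gamma$ and our original route meet a common cell, insert a closed detour through all of $\gamma$. This costs at most $4\rho_c+2\|\gamma\|$, and $\|\gamma\|\le3\Delta U_{c+1}$. By (2), the total over all slow robots is at most $5\varepsilon u_c$.
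2. Prepend the anchor of the first site and append the anchor of the last site. This adds at most $4\rho_c\le4\varepsilon u_c$ to any concatenation.
3. For each cluster of $P_{c+1}$ that the route meets, insert a closed tour of that cluster. This costs at most $2M_{c+1}\le\varepsilon u_c$.

The stretch of class $c$ is now at most $1+10\varepsilon\le2$. Each of its routes therefore has length at most $2U_c$ and lies in one cluster. So (i) and (ii) hold.

Finally, delete all sites outside $P_{c+1}$ from the routes of the slow robots. We must check that the plan is still covering. Let $s\in P_c\setminus P_{c+1}$ lie in cell $Q$, and let $I$ be a set of $a_s$ consecutive slots in which a slow robot visited $s$.

Before the modifications, every site of $Q_{a_s}$ was visited during $I$. If the slow robots had visited them all, shortcutting their routes would give $\mathrm{msf}_k(Q_{a_s})\le k\Delta U_{c+1}$. This is impossible because $a_s>a(Q)$. Hence a robot of some class $c'\le c$ visited $Q$ during $I$.

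If $c'<c$, then $Q$ lies in a cluster of $P_{c'+1}$, so that robot visits $s$ in the same slot by (ii). If $c'=c$, step 1 inserted $s$ into its route. ∎

### 3.3 Pieces, records, and words

**The network.** Choose $\delta\le\varepsilon$ with $1/\delta=\mathrm{poly}$ and $\delta M_c\le\varepsilon u_c$ for all $c$. For each class $c$ and each cluster of $P_c$, take a $\delta$-skeleton of the cluster and divide its edge lengths by $u_c$. Let $G$ be the disjoint union of all these graphs, and let $\pi_c:P_c\to V(G)$ combine the maps for class $c$. Both $\|G\|$ and the treewidth of $G$ are $\mathrm{poly}$. For a robot $r$ of class $c$, put $\bar v_r=v_r/u_c$, so that $1\le\bar v_r\le\mathrm{poly}$.

Choose a *representative* site in every cluster of every $P_c$ with $c\ge2$. Given a site $s$, let $c$ be the largest index with $s\in P_c$. Define $B_s\subseteq V(G)$ to consist of

- the vertex $\pi_c(s)$, and
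- for each $c'<c$, the image under $\pi_{c'}$ of the representative of the cluster of $P_{c'+1}$ that contains $s$.

These are the vertices from which $s$ can be served.

**Lemma 6.** *There are a set $X\subseteq V(G)$ of terminals and a partition of the edges of $G$ into pieces $G_0,\dots,G_{m-1}$ with the following properties.*

- *(a) $|X|$ and $m$ are $\mathrm{poly}$, $m\ge2$, and $G_0$ is empty.*
- *(b) For every $c$, the set $X$ contains the images under $\pi_c$ of $N_c$ and of the representatives of the clusters of $P_{c+1}$.*
- *(c) Every non-terminal lies in exactly one piece.*
- *(d) A piece that contains a non-terminal is connected and has length at most $2\varepsilon$.*

*Proof.* Start with the vertices required by (b). Give each vertex a weight equal to the total length of its incident edges, and process a rooted tree decomposition from the leaves up. Whenever the unmarked vertices in the bags of the current subtree weigh more than $\varepsilon$, mark them all and add the current bag to $X$. This happens at most $2\|G\|/\varepsilon$ times.

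Afterwards each component of $G-X$ weighs at most $\varepsilon$. Together with its incident edges it therefore has length at most $\varepsilon$. It is adjacent to a terminal, because every skeleton is connected and contains the image of an anchor. Assign it to one such terminal.

At each terminal, pack the assigned components and their incident edges greedily into pieces of length at most $2\varepsilon$, all but one of them longer than $\varepsilon$. Make each edge between two terminals a piece of its own, and add two empty pieces. Then $m\le\|G\|/\varepsilon+|X|+|X|^2+2$. ∎

The set $B_s$ has at most one non-terminal. We say that $s$ *belongs* to the piece containing that vertex, or to $G_0$ if $B_s\subseteq X$.

**Records.** A *fragment* in $G_i$ is a multiset of edges of $G_i$, each taken at most twice, in which every non-terminal has even degree and every component contains a terminal. Its *type* specifies which terminals have positive degree, which have odd degree, and which pairs of them are connected. Only the empty fragment has the empty type.

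Suppose we take one fragment in each piece. By Euler's criterion and Lemma 6(c), whether their union is the edge multiset of a walk between two given terminals depends only on their types.

Put $\mu=(1+\varepsilon)(1+10\varepsilon)$. A *record* of a robot $r$ of class $c$ is either *blank* or consists of

- anchors $x,y\in N_c$;
- multiples $\alpha,\beta$ of $\varepsilon$ with $0\le\alpha\le\beta\le1$;
- for each piece $G_i$, a type and a *budget* $b_i\ge0$ that is a multiple of $\varepsilon/m$.

We require that the types describe a walk from $\pi_c(x)$ to $\pi_c(y)$, and that
$$\sum_i b_i\le\mu\bar v_r(\beta-\alpha+2\varepsilon).\tag{4}$$
The record *touches* the terminals on this walk, which are determined by $x$ and the types. It *touches* the piece $G_i$ if its type for $G_i$ is nonempty.

**Words.** A *letter* consists of one record for each robot that has a class. There are $2^{\mathrm{poly}}$ letters. A *word* is a sequence of letters, one per slot, and a *factor* is a contiguous part of a word. A word is *coherent* if any two successive nonblank records of a robot $r$, in slots $t<t'$, satisfy
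$$|y_tx_{t'}|\le\mu v_r\big((t'+\alpha_{t'})-(t+\beta_t)+\varepsilon\big).\tag{5}$$

A *filling* of a finite word in the piece $G_i$ chooses, for each nonblank record, a fragment in $G_i$ of the prescribed type. It must serve every site $s$ that belongs to $G_i$: among any $a_s$ consecutive slots of the word, there is one in which a vertex of $B_s$ is touched by a record or lies on a chosen fragment.

The filling is *exact* if each fragment has length at most its budget $b_i$. It is *approximate* if each has length at most $(1+\varepsilon)b_i+\varepsilon/m$.

**Lemma 7.** *If $L$ is feasible, there is an infinite coherent word in which every finite factor has an exact filling in every piece.*

*Proof.* Take the plan of Lemma 5, with times given by Lemma 3(b). An empty route gets a blank record. For a nonempty route of robot $r$ in slot $t$, let $x$ and $y$ be its first and last sites. Let $t+\alpha$ and $t+\beta$ be their times, rounded down to multiples of $\varepsilon$. Then (5) holds, and the route has length at most $(1+10\varepsilon)v_r(\beta-\alpha+\varepsilon)$.

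By Lemma 2(b), the route maps to a walk in $G$ of length at most $\mu\bar v_r(\beta-\alpha+\varepsilon)$. While some edge is used three or more times, remove two copies of it. By Euler's criterion we still have a walk with the same ends and the same vertices. Its restrictions to the pieces are fragments. Record their types, and round their lengths up to obtain the budgets. Rounding adds at most $\varepsilon$ in total, so (4) holds.

By Lemma 5, whenever a route contains $s$, its walk passes through a vertex of $B_s$. Since the plan is covering, these fragments form exact fillings. ∎

### 3.4 Obtaining a Periodic Solution

Put $\ell=(m+1)\Delta$, which is $\mathrm{poly}$. For a set $\mathcal A$ of words of length $\ell$, call a word *$\mathcal A$-valid* if it is coherent and all its factors of length $\ell$ lie in $\mathcal A$.

Condition (5) can relate slots that are arbitrarily far apart, so a direct pigeonhole argument does not apply. We get around this by discarding robots that are idle for too long.

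**Lemma 8.** *If there is an infinite $\mathcal A$-valid word, then there is a periodic one with period $2^{\mathrm{poly}}$. Given $\mathcal A$, in time $2^{\mathrm{poly}}$ we can find such a word or conclude that no infinite $\mathcal A$-valid word exists.*

*Proof.* For an integer $T$, define a digraph $\Gamma_T$ as follows. A *state* consists of

- a set $A$ of robots;
- a word of $\mathcal A$ in which all robots outside $A$ are blank;
- for each robot in $A$, its latest nonblank record and the age of that record, which is an integer less than $T$.

An arc keeps $A$, appends one letter, drops the oldest letter, and updates the stored records and ages. Each new nonblank record must satisfy (5) with respect to the stored one. There are at most $Z(T)=2^{\mathrm{poly}}T^k$ states.

The letters appended along a directed cycle, repeated forever, form an $\mathcal A$-valid word. Indeed, ages are bounded, so each robot of $A$ has a nonblank record on the cycle. After enough rounds, every state therefore describes the actual past.

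Put $T_0=\ell+1$ and $T_j=T_{j-1}+Z(T_{j-1})$. As $k$ is fixed, $T_k$ and $Z(T_k)$ are $2^{\mathrm{poly}}$. We claim that $\Gamma_{T_k}$ has a cycle whenever there is an $\mathcal A$-valid word of length $T_j$ in which at most $j\le k$ robots have nonblank records.

For $j=0$ the word gives a loop. For $j\ge1$, let $A$ be the set of robots with nonblank records. If one of them has $T_{j-1}$ consecutive blanks, apply induction to that factor. Otherwise each of the positions $T_{j-1},\dots,T_j$ defines a state with all ages below $T_{j-1}$. There are more than $Z(T_{j-1})$ such positions, so two of the states coincide. This proves the claim.

The algorithm builds $\Gamma_{T_k}$ and searches for a cycle. ∎

We now come to the central step. Fillings of different factors need not agree where they overlap, but we can still glue them together.

**Lemma 9.** *Suppose that a coherent word has period $p$, and that each of its factors of length $\ell$ has an approximate filling in every piece. Then there is a covering plan of stretch $1+O(\varepsilon)$ and period $pm\Delta$.*

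*Proof.* Extend the word to all integer slots, and divide the slots into *blocks* of $\Delta$ consecutive slots. Reserve block $j$ for the piece $G_i$ with $i\equiv j\pmod m$. All choices below are made periodically, with period $pm\Delta$.

*Choosing the fragments.* Fix a piece $G_i$. For each block $j$ reserved for it, let $\Phi_j$ be an approximate filling in $G_i$ of the blocks $j,\dots,j+m$. Let $t_j$ be the first slot of block $j$ in which some record touches $G_i$. If there is no such slot, call the block *quiet* and let $t_j$ be its first slot. In the slots $t$ with $t_j\le t<t_{j+m}$, use the fragments of $\Phi_j$.

Suppose that block $j$ is not quiet and that $G_i$ contains a non-terminal. Then one robot that touches $G_i$ in slot $t_j$ also *sweeps* the piece, which means that it takes two more copies of every edge of $G_i$.

Do this for all pieces. Every fragment has its prescribed type, so the fragments of each nonblank record form a walk from $\pi_c(x)$ to $\pi_c(y)$. A sweep preserves this, since the piece is connected and already meets the walk. Each slot contains at most one sweep, and a sweep has length at most $4\varepsilon$.

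*Every site is served.* Let $s$ belong to $G_i$, and let $I$ be a set of $a_s$ consecutive slots. We show that some walk meets $B_s$ during $I$.

If $G_i$ is swept during $I$, the sweep visits the non-terminal of $B_s$. If $I\subseteq[t_j,t_{j+m})$ for some $j$, the filling $\Phi_j$ serves $s$.

In the remaining case, $I$ contains $t_j-1$ and $t_j$ for some block $j$ without a sweep. This block is quiet, because either $G_i$ contains a non-terminal or $i=0$. Hence $t_j$ is the first slot of block $j$. Since $|I|\le\Delta$, the set $I$ lies in blocks $j-1$ and $j$. In block $j-1$ we use $\Phi_{j-m}$. In block $j$ all types for $G_i$ are empty, so $\Phi_j$ and $\Phi_{j-m}$ agree there. Thus the fragments used during $I$ are those of $\Phi_{j-m}$, which serves $s$.

*From walks to routes.* Convert each walk of class $c$ into a route from $x$ to $y$ by Lemma 2(c). Whenever the route contains the representative of a cluster of $P_{c+1}$, insert a closed tour of that cluster. If the walk met $B_s$, the route now contains $s$. So the plan is covering.

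The walk has length at most $(1+\varepsilon)\sum_ib_i+5\varepsilon$ in $G$. The conversion and the tours each add at most $\varepsilon u_c$ in the original metric. By (4), the route has length at most
$$(1+\varepsilon)\mu v_r(\beta-\alpha+2\varepsilon)+7\varepsilon v_r .$$
Add these bounds and the bounds (5) over any $h$ consecutive slots. The terms involving $t$, $\alpha$ and $\beta$ telescope to at most $h$. The stretch is therefore at most $(1+\varepsilon)\mu(1+3\varepsilon)+7\varepsilon=1+O(\varepsilon)$. ∎

*Proof of Theorem 1.* Take the feasible value $L=(1+\varepsilon)L^*$. Let $\mathcal A$ consist of the words of length $\ell$ that have an exact filling in every piece. Lemmas 7 and 8 give a periodic $\mathcal A$-valid word. Lemma 9 and Lemma 3(c) turn it into a schedule of weighted latency $(1+O(\varepsilon))L^*$. Its period is $2^{\mathrm{poly}}$ slots, and a slot lasts $\varepsilon L/w_{\max}$. ∎

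## 4 Computing Periodic Solutions

To turn Section 3 into an algorithm we need to find fillings. We use two standard facts. A tree decomposition of width $O(w)$ of a graph of treewidth $w$ can be found in time $2^{O(w)}$ times a polynomial [5]. It can be made binary and of logarithmic depth while its width grows by only a constant factor [6].

**Lemma 10.** *Given a word of length $\ell$ and a piece, in time $2^{\mathrm{poly}}N^{O(1)}$ we can either find an approximate filling or correctly report that there is no exact filling.*

*Proof.* For an empty piece the conditions can be read off the word, so let $G_i$ be nonempty. Take a binary tree decomposition of $G_i$ of width $\mathrm{poly}$ with $h=O(\log|V(G)|)$ levels, and add $X$ to every bag. Assign each edge to one node whose bag contains both its ends.

Round all edge lengths down to multiples of $\eta=\varepsilon/(2m|E(G)|)$. This shortens a fragment by at most $\varepsilon/m$.

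We choose the at most $k\ell$ fragments simultaneously, from the leaves up. A partial solution at a node fixes the multiplicities of all edges assigned to its subtree. For each fragment, its *signature* stores

- which vertices of the bag have positive degree, which have odd degree, and which pairs are connected;
- an estimate of the fragment's length so far, which is 0 or of the form $\eta(1+\varepsilon/(2h))^j$ with $j\ge0$.

At a node we try all pairs of signatures of the children and all multiplicities of the node's own edges. The new estimate is the sum of the children's estimates and the rounded lengths of the new edges, rounded up to an allowed value. It overestimates the rounded length by a factor of at most $(1+\varepsilon/(2h))^h\le1+\varepsilon$. We discard a partial solution if an estimate exceeds $1+\varepsilon$ times the corresponding budget. We keep one partial solution for each signature.

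When a non-terminal $z$ leaves the bags, all its edges have been decided. For each fragment we check that $z$ has even degree. If that degree is positive, we check that the component of $z$ contains a vertex of the parent's bag. We also check that every site $s$ with $z\in B_s$ is served. This depends only on the word and on the fragments in which $z$ has positive degree. At the root we let all remaining non-terminals leave, and compare the result with the prescribed types.

All tests depend only on signatures, and the restrictions of an exact filling pass them all. So a solution is found whenever an exact filling exists. Any solution found is an approximate filling.

An estimate takes at most $\mathrm{poly}\cdot\log^2N$ values, so a node has at most $(2^{\mathrm{poly}}\log^2N)^{k\ell}$ signatures. Since $(\log N)^x\le2^{x^2}\cdot O(N)$ for all $x\ge0$, the running time is $2^{\mathrm{poly}}N^{O(1)}$. ∎

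**Theorem 11.** *Fix $k$. Given a geometric set of weighted sites, $k$ robots of arbitrary speeds, and $\varepsilon>0$, we can deterministically compute a periodic schedule of weighted latency at most $(1+\varepsilon)L^*$ in time $2^{(W/\varepsilon)^{O(1)}}N^{O(1)}$. The exponent of $N$ does not depend on $W$ or $\varepsilon$.*

*Proof.* Given a target $L$, reject it if (1) fails. Otherwise construct the classes, the network and the pieces. Apply Lemma 10 to every word of length $\ell$ and every piece. Let $\mathcal A$ be the set of words for which a filling is found in every piece.

Now run the algorithm of Lemma 8, and reject $L$ if it finds no periodic word. If it finds one, the constructions of Lemma 9 and Lemma 3(c) give a schedule of weighted latency $(1+O(\varepsilon))L$. In Lemma 3(c) it suffices to take the supremum over one period, since going back a further period cannot increase the expression.

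The set $\mathcal A$ contains every word of length $\ell$ that has exact fillings in all pieces. By Lemma 7, a feasible $L$ is therefore never rejected. The whole test takes time $2^{\mathrm{poly}}N^{O(1)}$.

It remains to choose $L$. Let $d_{\min}$ and $d_{\max}$ be the smallest and largest distance between distinct sites. Then
$$\frac{w_{\min}d_{\min}}{v_{\max}}\le L^*\le\frac{w_{\max}\,n\,d_{\max}}{v_{\max}}.$$
The upper bound comes from a tour by the fastest robot. The lower bound holds because $n>k$: in any interval that contains a visit to every site, some robot visits two sites.

Start at the lower bound and multiply $L$ by $1+\varepsilon$ until it is accepted. This takes $N^{O(1)}/\varepsilon$ rounds and ends with $L\le(1+\varepsilon)L^*$. Rescaling $\varepsilon$ completes the proof. ∎

**Corollary 12.** *For any fixed number of robots of arbitrary speeds, in $\mathbb R^d$ for fixed $d$ and in graphs that exclude a fixed minor, weighted min-max latency patrolling has*

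- *an efficient PTAS when $W$ is bounded;*
- *a PTAS when $W\le(\log n)^{\gamma}$, for a sufficiently small constant $\gamma>0$;*
- *a quasi-polynomial approximation scheme when $W\le(\log n)^{O(1)}$.*

## 5 Conclusion and Future Work

Patrolling with bounded weights and a fixed number of robots has an approximation scheme in the same Euclidean and minor-free settings as TSP. No description of optimal schedules is needed. It is enough that the robots' passages between short pieces repeat, because the pieces can be repaired one at a time.

The main open problem is the dependence on $W$. We do not know whether arbitrary weights admit a polynomial or quasi-polynomial approximation scheme, even for one robot in the plane. Our argument needs the total length of the network to be bounded in terms of the shortest deadline, and that fails for large $W$. It would also be interesting to know for which other metrics Lemma 2 holds, since both theorems extend to them unchanged.

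## A Constructing Skeletons

We prove Lemma 2. The case $|Q|=1$ is trivial, so assume that $M=\mathrm{mst}(Q)>0$.

In both settings we start with a connected graph $H$ in the ambient space that preserves the distances in $Q$ up to a factor $1+\delta$ and has $\|H\|\le(2/\delta)^{O(1)}M$. In $\mathbb R^d$ the greedy spanner has these properties [19]. In a minor-free graph, such a subgraph can be computed in polynomial time [8, Theorem 1].

Below we subdivide $H$ if necessary and find a forest $Z$ on its vertices with two properties. First, $\|Z\|\le\delta M/2$. Second, contracting the trees of $Z$ leaves a graph of treewidth $(2/\delta)^{O(1)}$. Let $G$ be the contracted graph, with loops removed and only the shortest of any parallel edges kept. Let $\pi$ be the contraction map. Then (a) and (b) are immediate.

For (c), view the edges of $\omega$ as a multiset $F$ of edges of $H$. Consider a tree $T$ of $Z$, possibly a single vertex, whose image lies on $\omega$. Call a vertex of $T$ *wrong* if its degree in $F$ does not have the parity required of a walk from $s$ to $s'$. The contracted vertex has the correct parity, so $T$ has an even number of wrong vertices.

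Add each edge of $T$ once if it separates the wrong vertices into two odd sets, and twice otherwise. After doing this for all such trees, we have a connected multigraph with the correct parities and of length at most $\|\omega\|+2\|Z\|$. It contains every site whose image lies on $\omega$. Shortcutting an Euler trail from $s$ to $s'$ gives the required route.

It remains to find $Z$.

**Minor-free graphs.** For every $p\ge2$, the edges of a graph that excludes a fixed minor can be partitioned in polynomial time into $p$ sets such that contracting any one set leaves treewidth $O(p)$ [10]. Apply this to $H$ with $p=\lceil2\|H\|/(\delta M)\rceil+1$, and let $Z$ be a spanning forest of the shortest set.

**Euclidean space.** We adapt the patching argument of [4, 20]. We may assume $d\ge2$. Scale so that $M=4\sqrt d\,n^2/\delta$, and translate so that $Q\subset(0,2^h)^d$, where $2^h=O(M)$. A *grid hyperplane* is a hyperplane $x_i=t$ with $t\in\mathbb Z$. After a small further translation, no site lies on a grid hyperplane and no point of an edge of $H$ lies on two of them.

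Subdivide the edges of $H$ where they cross grid hyperplanes. An edge $e$ has at most $\sqrt d\,\|e\|+d$ crossings, and $H$ has at most $n^2\le\|H\|$ edges. So there are $O(\|H\|)$ crossings in total. In each unit cube, join the sites by a tree and put it into $Z$. This costs at most $\sqrt d\,n\le\delta M/4$.

Choose $z\in\{0,\dots,2^h-1\}^d$ uniformly at random. Consider the quadtree that refines the cube $[0,2^{h+1}]^d-z$ down to unit cubes. The *rank* of the hyperplane $x_i=t$ is the largest $j\le h$ such that $2^j$ divides $t+z_i$. It is at least $j$ with probability $2^{-j}$. The shifted grid of side $2^j$ divides the hyperplane into $(d-1)$-dimensional cubes, which we call its *$j$-faces*. They do not depend on $z_i$.

Fix an integer $p\ge2$ and treat each grid hyperplane separately. Initially each of its crossings is a *group* by itself. Perform rounds $j=0,1,\dots$ up to the rank of the hyperplane. In round $j$, consider each $j$-face that contains $g>p$ groups. Pick one point from each of these groups, add a minimum spanning tree of the picked points to $Z$, and merge the groups.

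By the standard packing bound, this tree has length $O(2^jg^{1-1/(d-1)})$. That is $O(2^jp^{-1/(d-1)})$ for each of the $g-1$ groups eliminated.

Fix all coordinates of $z$ other than $z_i$. The number $e_j$ of groups that round $j$ eliminates, if it is performed, is then determined. Moreover, $\sum_je_j$ is at most the number of crossings on the hyperplane. The expected cost for this hyperplane is
$$\sum_j2^{-j}\cdot O\big(2^jp^{-1/(d-1)}\big)e_j=O\big(p^{-1/(d-1)}\big)\sum_je_j .$$
Summing over all hyperplanes gives $O(p^{-1/(d-1)}\|H\|)$, which is at most $\delta M/4$ for a suitable $p=(2/\delta)^{O(1)}$. We try all $2^{hd}=(n/\delta)^{O(d)}$ shifts and keep the cheapest. Then $\|Z\|\le\delta M/2$.

Finally, the quadtree gives a tree decomposition of $G$. The bag of a cube consists of the groups that have a point on its boundary or on the boundary of one of its children. The bag of a unit cube also contains the vertex formed by its sites.

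A facet of a cube of side $2^j$ is a $j$-face of a hyperplane of rank at least $j$, so it meets at most $p$ groups. Thus all bags have size $O(p)$. Every edge of the subdivided graph lies in a unit cube, whose bag contains both its ends.

Now consider a crossing on a hyperplane of rank $j$. It is interior to one cube $C$ of side $2^{j+1}$, and the cubes that have it on their boundary form two chains descending from $C$. All points of its group lie in the same $j$-face and hence have the same cube $C$. The bags containing the group therefore form a connected subtree. So $G$ has treewidth $O(p)$. ∎
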